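# The critical order for convergence of Drinfeld twists

Claude

*Autonomous unpublished manuscript*

**Abstract.** Esposito, Heins and Waldmann proved that a universal deformation formula converges on entire vectors of order $R$ if the twist satisfies an equicontinuity hypothesis, which they checked for three families of twists. We prove an unconditional and sharp result. Every triangular $r$-matrix on a finite-dimensional Lie algebra is quantized by a twist that converges for all $\hbar\in\mathbb C$ on the entire vectors of order $1/2$ of every representation. More precisely, a twist converging at order $R>0$ exists if and only if $R\ge 1/\nu(r)$, where $\nu(r)\in\{2,3,\dots,\infty\}$ is read off from the lower central series of the carrier of $r$.

## 1. Introduction

### Setting

Lie algebras are finite-dimensional, complex and normed; a real Lie algebra is replaced by its complexification. Let $\mathfrak k$ act by continuous operators on a Hausdorff locally convex space $V$. For $R\ge0$ and a continuous seminorm $q$, put
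$$q_k(v)=\sup_{\|x_i\|\le1}q(x_1\cdots x_kv),\qquad p_{\rho,q}(v)=\sum_{k\ge0}k!^{R-1}\rho^kq_k(v).$$
Following [EHW], $\mathcal A_{R,\rho_0}(V)$ is the space of vectors on which all $p_{\rho,q}$ with $\rho<\rho_0$ are finite, topologized by these seminorms. The *entire vectors* of order $R$ are $\mathcal E_R=\mathcal A_{R,\infty}$, and the *analytic vectors* are $\mathcal A_R=\bigcup_{\rho_0>0}\mathcal A_{R,\rho_0}$. Since $\mathcal A_{R'}\subset\mathcal E_R$ for $R<R'$, smaller orders give larger spaces. The spaces $\mathcal A_{R,\rho_0}$ and $\mathcal E_R$ are sequentially complete, or Fréchet, when $V$ is [EHW, §§2.2, 3.1].

A *$\mathfrak k$-triple* will mean a continuous bilinear map $\mu:V\times W\to X$ of representations that satisfies the Leibniz rule, with $X$ sequentially complete. In [EHW] these are called continuous and malleable.

A *twist* on $\mathfrak k$ is a counital series $F=1+\sum_{n\ge1}\hbar^nF_n$, with $F_n\in U(\mathfrak k)^{\otimes2}$, such that
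$$(\Delta\otimes1)(F)\,F_{12}=(1\otimes\Delta)(F)\,F_{23}.$$
The antipode converts this to the mirror convention. The twist *quantizes* $r=F_1-(F_1)_{21}$. Its *universal deformation formula* is
$$\mu_\hbar(v,w)=\sum_n\hbar^n\mu\bigl(F_n(v\otimes w)\bigr).\tag{1.1}$$

An *$r$-matrix* is a solution $r\in\wedge^2\mathfrak k$ of the classical Yang–Baxter equation. Its *carrier* $\mathfrak g$ consists of the vectors $\alpha^\sharp=(\mathrm{id}\otimes\alpha)r$, $\alpha\in\mathfrak k^*$. It is a subalgebra, and $\omega(\alpha^\sharp,x)=\alpha(x)$ defines a nondegenerate 2-cocycle on it. Conversely, every such *symplectic* Lie algebra $(\mathfrak g,\omega)$ gives an $r$-matrix [D, ES].

### Previous results

Drinfeld [D] quantized every $r$-matrix by a formal twist. Giaquinto and Zhang [GZ] asked for strict versions of (1.1). The following convergence results are known.

- For abelian $\mathfrak g$, the Moyal product converges at order $1/2$ [OMMY, W].
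- The main theorems of [EHW] give convergence under an equicontinuity hypothesis on the twist and the representations. The hypothesis is checked there for abelian twists at $R=1/2$, and for two families of Giaquinto–Zhang twists at $R=1$.
- Suppose $\mathfrak k$ is the Lie algebra of an algebraic group, $\mathfrak u$ is that of its unipotent radical, and $r\in\mathfrak k\wedge\mathfrak u$. Then universal twists terminate on rational representations [EG, §5]; see [Ge] for recent developments.

Oscillatory integrals give strict deformations of a different kind for special groups [BG]. I know of no earlier convergence theorem for arbitrary $r$-matrices, and of no lower bound on $R$ valid for all twists. The recent account [H] notes that there is no general convergence theory yet.

### Results

Let $r\neq0$ have carrier $\mathfrak g$, with lower central series $\mathfrak g^1=\mathfrak g$, $\mathfrak g^{i+1}=[\mathfrak g,\mathfrak g^i]$. Define
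$$\nu=\nu(r)=\min\{\,i+j:\ r\text{ has nonzero image in }\mathfrak g/\mathfrak g^{i+1}\otimes\mathfrak g/\mathfrak g^{j+1}\}\in\{2,3,\dots,\infty\}.$$
A basis adapted to the lower central series shows that $r\in\sum_{i+j\ge m}\mathfrak g^i\otimes\mathfrak g^j$ for every integer $m\le\nu$.

Let $\|\cdot\|_{R,\varepsilon}$ be the largest seminorm on $U(\mathfrak g)$ such that
$$\|x_1\cdots x_k\|_{R,\varepsilon}\le\varepsilon^kk!^{1-R}\,\|x_1\|\cdots\|x_k\|\qquad(k\ge0,\ x_i\in\mathfrak g).$$
We use the same symbol for its projective tensor square.

**Theorem A (existence).** There is a twist $F$ on $\mathfrak g$ quantizing $r$ with the following property. For every integer $2\le m\le\nu$ and all $R,\varepsilon_0>0$ there is $C$ such that
$$\|F_n\|_{R,\varepsilon}\le(C\varepsilon^m)^n\,n!^{\,1-mR}\qquad(n\ge1,\ 0<\varepsilon\le\varepsilon_0).$$

**Theorem B (convergence).** Let $F$ be this twist, $\mathfrak k\supset\mathfrak g$ any Lie algebra, and $\mu$ any $\mathfrak k$-triple.

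1. If $R>0$ and $R\ge1/\nu$, then for every $\hbar\in\mathbb C$ the series (1.1) converges absolutely and defines a continuous map $\mathcal E_R(V)\times\mathcal E_R(W)\to\mathcal E_R(X)$. **In particular, $R=1/2$ works for every $r$.**
2. If $R>1/\nu$, the same holds for $\mathcal A_{R,\rho_0}(V)\times\mathcal A_{R,\rho_0}(W)\to\mathcal A_{R,2^{-R}\rho_0}(X)$.

The dependence on $\hbar$ is entire. If $\mu$ is an associative product, then $\mu_\hbar$ is associative on $\mathcal E_R$, respectively $\mathcal A_R$.

Let $G$ be the simply connected complex group of $\mathfrak g$. Let $\mathfrak g$ act on the algebra $\mathcal O(G)$ of holomorphic functions by left-invariant vector fields. For $R<1$, the space $\mathcal E_R(\mathcal O(G))$ contains all matrix coefficients of finite-dimensional representations.

**Theorem C (sharpness).** Let $0\le R<1/\nu$, and let $F$ be *any* twist on $\mathfrak g$ quantizing $r$. Then there are $f,h\in\mathcal E_R(\mathcal O(G))$ for which the numerical series $\mu_\hbar(f,h)(e)$ has radius of convergence zero.

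These theorems settle every order $R>0$. The endpoint $R=0$ with $\nu=\infty$ is not decided here.

**Examples.** If $\omega$ is exact (the Frobenius case), write $\omega=d\iota_h\omega$ with $h\in\mathfrak g$. Then $h\cdot r=-r$. Since $h$ acts nilpotently on nilpotent quotients, $\nu=\infty$, and every $R>0$ works.

Every finite value $\nu=N\ge2$ also occurs. Let $\mathfrak n$ be the strictly upper triangular $N\times N$ matrices, with derivation $DE_{ab}=(b-a)E_{ab}$. On $\mathfrak n\ltimes\mathfrak n^*$ take the cocycle with $\omega(x,\xi)=\xi(Dx)$ for which $\mathfrak n$ and $\mathfrak n^*$ are isotropic. With $\deg E_{ab}=b-a$ and $\deg E^*_{ab}=N-(b-a)$, this algebra is generated in degree one and $r$ is homogeneous of degree $N$.

We also improve the result of [EHW] for the particular twists considered there.

**Proposition D.** For both families of Giaquinto–Zhang twists in [EHW, §§4.2–4.3], the conclusions of Theorem B hold for every $R>0$. At the order $R=1$ used in [EHW], the series (1.1) is a finite sum.

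### Method

The $n$-th coefficient of Drinfeld's twist has size at most $C^nn!$. It also has weight at least $mn$ in every finite filtration in which $r$ has weight at least $m$ (§3). After a toral part of $r$ is removed (§§4–5), there is such a filtration in which directions of high weight are strongly distorted in the group. Cauchy estimates in these directions cancel the factor $n!$ (§§6–7). Theorem C is proved in §8.

For a holomorphic germ $\varphi$ at the identity of a Lie group, write $\langle u,\varphi\rangle=(u\varphi)(e)$. Constants $C$ may change from line to line.

## 2. Proofs of Theorem B and Proposition D

For unit vectors $x_1,\dots,x_n$ we have
$$p_{\rho,q}(x_1\cdots x_nv)\le n!^{1-R}\sum_k\binom{k+n}{k}^{1-R}\rho^k\,(k+n)!^{R-1}q_{k+n}(v).$$
Since $\binom{k+n}{k}\rho^k\varepsilon^{-n}\le(\rho+1/\varepsilon)^{k+n}$, this gives
$$p_{\rho,q}(uv)\le\|u\|_{R,\varepsilon}\;p_{\rho+1/\varepsilon,q}(v).\tag{2.1}$$
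Suppose $q(\mu(v,w))\le q'(v)q''(w)$. The Leibniz rule gives $q_n(\mu(v,w))\le\sum_k\binom nkq'_k(v)q''_{n-k}(w)$. As in [EHW, §3.1], it follows that $p_{\rho,q}(\mu(v,w))\le p_{2^R\rho,q'}(v)\,p_{2^R\rho,q''}(w)$. Hence
$$p_{\rho,q}\bigl(\mu(F_n(v\otimes w))\bigr)\le\|F_n\|_{R,\varepsilon}\;p_{\rho',q'}(v)\,p_{\rho',q''}(w),\qquad\rho'=2^R\rho+1/\varepsilon.\tag{2.2}$$

*Proof of Theorem B from Theorem A.* In case 1, choose $m\le\nu$ with $mR\ge1$. For every $K$, we have $\sum K^n\|F_n\|_{R,\varepsilon}<\infty$ once $\varepsilon$ is small. In case 2, choose $m\le\nu$ with $mR>1$. The sum is then finite for all $K$ and $\varepsilon$. Given $\rho<2^{-R}\rho_0$, we take $\varepsilon$ so large that $\rho'<\rho_0$.

In both cases (2.2) gives absolute convergence and a continuity estimate, uniformly for $|\hbar|\le K$. Applying (2.2) twice shows that the double series for $\mu_\hbar(\mu_\hbar(a,b),c)$ and $\mu_\hbar(a,\mu_\hbar(b,c))$ converge absolutely. The twist equation identifies their coefficients of $\hbar^n$. ∎

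*Proof of Proposition D.* Write $(H)_k=H(H+1)\cdots(H+k-1)$. The two families are
$$F_n=\frac1{n!}\sum_k(-1)^k\binom nkE^{n-k}(H)_k\otimes E^k(H)_{n-k},\qquad[H,E]=E,$$
and, with $H\in\mathfrak{sl}_d$ a suitable diagonal matrix,
$$F_n=\frac1{n!}\sum_k\binom nk\Bigl(\sum_{s=2}^{d-1}E_{1s}\otimes E_{sd}\Bigr)^k\bigl((H+k)_{n-k}\otimes E_{1d}^{n-k}\bigr).$$
In both cases $F_n$ is a combination of pairs of words in unit vectors, of total length at most $2n$, whose coefficients have absolute sum at most $C^n$. Moreover $[\Delta h,F_n]=nF_n$, with $h=H$ and $h=(E_{11}-E_{dd})/2$ respectively. Thus $F_n=n^{-l}(\operatorname{ad}\Delta h)^lF_n$ for every $l$. For $0<R\le1$ this gives
$$\|F_n\|_{R,\varepsilon}\le C^n(4\|h\|/n)^l\max(1,\varepsilon)^{2n+l}(2n+l)!^{1-R}.$$
Take $l=Ln$ with $L\ge3/R$ an integer. Then $\|F_n\|_{R,\varepsilon}\le(C_{R,\varepsilon}/n)^n$, and the preceding proof applies. Larger $R$ follow by monotonicity of the seminorms.

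For $R=1$, let $l\to\infty$ instead. Then $\|F_n\|_{1,\varepsilon}=0$ for $n>4\|h\|\max(1,\varepsilon)$, so by (2.2) the series terminates on $\mathcal A_1$. ∎

The same argument applied to $E^n$ shows that, for $H=-z\partial_z$ and $E=\partial_z$ on $\mathcal O(\mathbb C)$, the space $\mathcal A_1$ contains only polynomials. It is therefore smaller than stated in [EHW, §4.2].

## 3. Size and weight of Drinfeld's twist

A *filtration* of a Lie algebra $\mathfrak h$ is a decreasing chain of subspaces $\mathfrak h_{\ge k}$, $k\in\mathbb Z$, with $[\mathfrak h_{\ge k},\mathfrak h_{\ge l}]\subset\mathfrak h_{\ge k+l}$. We require it to equal $\mathfrak h$ for $k\ll0$ and $0$ for $k\gg0$. It induces filtrations on $\mathfrak h^*$, on $U(\mathfrak h)$ and on tensor products. A basis dual to an adapted basis has the opposite weights.

**Proposition 3.1.** Let $(\mathfrak h,\omega)$ be symplectic, with $r$-matrix $r'$ and simply connected group $H$. There is a twist $F'$ on $\mathfrak h$ with $F_1'=r'/2$ and the following properties.

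- (a) It is invariant under the automorphisms of $(\mathfrak h,\omega)$.
- (b) $F_n'$ has total order at most $2n$. For each neighbourhood $O$ of the identity in $H\times H$ there is $C$ with $|\langle F_n',\varphi\rangle|\le C^nn!\sup_O|\varphi|$ for all $n$ and all holomorphic $\varphi$ on $O$.
- (c) If $r'$ has weight $\ge m$ in some filtration, then $F_n'$ has weight $\ge mn$ in that filtration.

*Proof.* **Construction.** We use Drinfeld's twist [D]; see also [S]. Let $\tilde{\mathfrak h}=\mathfrak h\oplus\mathbb Cc$ be the central extension defined by $\omega$. The Gutt product [Gut] on $S(\tilde{\mathfrak h})[\hbar]$ is associative and satisfies
$$e^x\star e^y=\exp\bigl(\hbar^{-1}\mathrm{BCH}(\hbar x,\hbar y)\bigr).$$
It descends to $S(\tilde{\mathfrak h})/(c-1)=\mathbb C[\mathfrak h^*]$. On this algebra $\mathfrak h$ acts by derivations of both products, with $y\triangleright x=[y,x]+\omega(y,x)$ for $x\in\mathfrak h$.

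Let $\delta$ be evaluation at $0\in\mathfrak h^*$. For $x,y\in\mathfrak h$,
$$\delta(e^x\star e^y)=\exp\Bigl(\sum_{k\ge1}\hbar^k\theta_k(x,y)\Bigr)=:\sum_n\hbar^nB_n(x,y),$$
where $\theta_k$ is the $c$-component of the degree $k+1$ part of BCH. In particular $B_1=\omega/2$.

Define $\Psi(u)(x)=\delta(u\triangleright e^x)$ for $u\in U(\mathfrak h)$. Then $\Psi(1)=1$ and
$$\Psi(uy)=y^\flat\,\Psi(u)+L_y\Psi(u).\tag{3.1}$$
Here $y^\flat=\omega(y,\cdot)$, and $L_y$ is the derivation of $\mathbb C[\mathfrak h]$ with $L_y\alpha=\alpha\circ\operatorname{ad}y$ for $\alpha\in\mathfrak h^*$. By (3.1) and PBW, $\Psi:U(\mathfrak h)\to\mathbb C[\mathfrak h]$ is a linear isomorphism matching order with degree.

Put $J=\sum\hbar^n(\Psi\otimes\Psi)^{-1}B_n$. Then $J_1=r'/2$ and
$$\delta(f\star g)=\delta^{\otimes2}\bigl(J\triangleright(f\otimes g)\bigr).$$
Associativity, the derivation property and injectivity of $\Psi^{\otimes3}$ give $J_{12}(\Delta\otimes1)(J)=J_{23}(1\otimes\Delta)(J)$. Unitality of $\star$ makes $J$ counital. Hence $F'=(S\otimes S)J$ is a twist, where $S$ is the antipode. Property (a) is clear from the construction. It suffices to prove (b) and (c) for $J$.

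**Proof of (b).** BCH converges near zero, so the coefficients of $\theta_k$ have absolute sum at most $C^k$. In
$$B_n=\sum_{l=1}^n\frac1{l!}\sum_{k_1+\dots+k_l=n}\theta_{k_1}\cdots\theta_{k_l},$$
the $l$-th term has degree $n+l\le2n$ and absolute coefficient sum at most $(2C)^n/l!$. Since $(n+l)!/l!\le4^nn!$, Cauchy's estimates on any fixed polydisc give
$$|(B_n(\partial)f)(0)|\le C^nn!\sup|f|.$$
The action $\triangleright$ integrates to an affine action of $H$ on $\mathfrak h^*$. The map $o(g)=g^{-1}\cdot0$ has differential $y\mapsto y^\flat$, so it is a local biholomorphism. Finally, $\langle J_n,\varphi\rangle=(B_n(\partial)f)(0)$ for $f=\varphi\circ(o\times o)^{-1}$. This proves (b).

**Proof of (c).** For $\alpha\in\mathfrak h^*$ put $M_\alpha(u)=\Psi^{-1}(\alpha\Psi(u))$. By (3.1),
$$M_\alpha(1)=\alpha^\sharp,\qquad M_\alpha(uy)=M_\alpha(u)\,y-M_{L_y\alpha}(u).$$
The map $\sharp$ raises weights by at least $m$. Induction on word length therefore shows:

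$(*)$ If $\alpha$ has weight $\ge k$, then $M_\alpha$ raises weights by at least $k+m$.

Next we use the elementary formal part of the Kashiwara–Vergne method [KV]. There are Lie series $a(x,y)$ and $b(x,y)$ such that
$$\mathrm{BCH}(x,y)=e^{\operatorname{ad}a}x+e^{\operatorname{ad}b}y.$$
Indeed, suppose this holds through degree $k\ge1$. The error in degree $k+1$ has the form $[a_k,x]+[b_k,y]$ with $a_k,b_k$ of degree $k$. Adding $a_k$ to $a$ and $b_k$ to $b$ removes it.

Put $a_\hbar=a(\hbar x,\hbar y)$ and $b_\hbar=b(\hbar x,\hbar y)$. These may be computed in $\mathfrak h$, because $c$ is central. Since $\delta$ is multiplicative for the commutative product,
$$\sum_n\hbar^nB_n(x,y)=\Psi(e^{a_\hbar})(x)\;\Psi(e^{b_\hbar})(y).$$
The coefficient of $\hbar^n$ in $e^{a_\hbar}\otimes e^{b_\hbar}$ is a combination of pairs of words in $x,y$ of total length $n$. Expand $x$ and $y$ in an adapted basis. Then $B_n$ becomes a combination of terms
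$$\alpha_1\cdots\alpha_n\,\Psi(u)(x)\,\Psi(v)(y).$$
Each $\alpha_i$ is a coordinate of $x$ or of $y$, and $u,v$ are words in the corresponding $n$ basis vectors. The weights of the coordinates and of these letters sum to zero. The matching term of $J_n$ arises from $u\otimes v$ by applying $n$ operators $M_{\alpha_i}\otimes1$ or $1\otimes M_{\alpha_i}$. By $(*)$ it has weight $\ge mn$. ∎

## 4. Degenerations of $r$-matrices

Bold letters denote complex linear algebraic groups. The *hull* of a Lie subalgebra $\mathfrak p$ is the smallest closed subgroup whose Lie algebra contains $\mathfrak p$. Besides Levi decomposition, we use the following standard facts [Bo, Hu, MFK].

- Hulls commute with morphisms, and the Lie algebra of the hull of $\mathfrak p$ has derived algebra $[\mathfrak p,\mathfrak p]$.
- Surjective morphisms send maximal tori to maximal tori.
- (Borel–Tits.) A closed connected subgroup $\mathbf Q$ of a connected reductive group lies in a parabolic $\mathbf P$ with $R_u\mathbf Q\subset R_u\mathbf P$.
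- (Hilbert–Mumford.) If $0$ lies in the closure of the orbit of $v$ under a reductive group, then $\lim_{t\to0}\lambda(t)v=0$ for some cocharacter $\lambda$.

**Lemma 4.1.** Let $(\mathfrak g,\omega)$ be symplectic and $\mathfrak s$ a semisimple subalgebra.

- (a) If $h\in\mathfrak s$ and $h\cdot\omega=0$, then $h=0$.
- (b) If $\mathfrak s$ is an ideal, then $\mathfrak s=0$.

*Proof.* Let $\mathfrak g^{\mathfrak s}$ be the centralizer of $\mathfrak s$. The cocycle identity and $\mathfrak s=[\mathfrak s,\mathfrak s]$ give $\omega(\mathfrak s,\mathfrak g^{\mathfrak s})=0$.

In (a), Cartan's formula $h\cdot\omega=d\iota_h\omega$ shows that $\iota_h\omega$ also vanishes on $[\mathfrak g,\mathfrak g]$. Since $\mathfrak g=\mathfrak g^{\mathfrak s}+[\mathfrak s,\mathfrak g]$, we get $h=0$.

In (b), $\mathfrak g=\mathfrak s\oplus\mathfrak g^{\mathfrak s}$, so $\omega|_{\mathfrak s}$ is nondegenerate. By Whitehead's lemma it is the Killing pairing of some $h\in\mathfrak s$ with $[\cdot,\cdot]$. Its kernel contains the centralizer of $h$ in $\mathfrak s$, which is nonzero unless $\mathfrak s=0$. ∎

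Let $\pi$ be an $r$-matrix on the Lie algebra of an algebraic group. Write $\mathfrak g_\pi$ for its carrier and $\mathbf A_\pi$ for the hull of $\mathfrak g_\pi$. A torus $\mathbf T$ fixing $\pi$ normalizes $\mathbf A_\pi$. Call $(\pi,\mathbf T)$ *saturated* if $\mathbf T$ is a maximal torus of the stabilizer of $\pi$ in $\mathbf T\mathbf A_\pi$.

**Lemma 4.2.** If $(\pi,\mathbf T)$ is saturated and $\phi$ is a morphism of algebraic groups defined on $\mathbf T\mathbf A_\pi$, then $(\phi\pi,\phi\mathbf T)$ is saturated.

*Proof.* Let $\mathbf K$ be the connected stabilizer of $\pi$ in $\mathbf T\mathbf A_\pi$. Let $\mathbf T'\supset\phi\mathbf T$ be a torus in $\phi(\mathbf T)\mathbf A_{\phi\pi}$ fixing $\phi\pi$. Since $\phi\mathbf T$ is a maximal torus of $\phi\mathbf K$, it suffices to show $\mathbf T'\subset\phi\mathbf K$. We have
$$\operatorname{Lie}\mathbf T'=\operatorname{Lie}\phi\mathbf T+(\operatorname{Lie}\mathbf T'\cap\operatorname{Lie}\mathbf A_{\phi\pi}).$$
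So we must lift each element $\bar s$ of the last intersection to $\operatorname{Lie}\mathbf K$.

Let $\omega$ be the form on $\mathfrak g_\pi$. Put $\mathfrak n=\mathfrak g_\pi\cap\ker\phi$, and let $\mathfrak p=\mathfrak n^\perp$ be its $\omega$-orthogonal. Since $\mathfrak n$ is an ideal, $\mathfrak p$ is a subalgebra. It is the image under $\sharp$ of the annihilator of $\mathfrak n$, so $\mathfrak g_{\phi\pi}=\phi\mathfrak p$.

By Jordan decomposition, $\bar s=\phi s$ for a semisimple $s$ in the Lie algebra of the hull of $\mathfrak p$. In particular $[s,\mathfrak p]\subset[\mathfrak p,\mathfrak p]$. The equation $\phi(s\cdot\pi)=0$ says that $s\cdot\omega$ vanishes on $\mathfrak p\times\mathfrak p$.

The algebra $\mathfrak g_\pi$ acts trivially on $H^2(\mathfrak g_\pi)$, hence so does its hull. Thus $s\cdot\omega=d\xi$ for some $\xi\in\mathfrak g_\pi^*$. As $s$ is semisimple and commutes with $d$, we may take $\xi\in s\cdot\mathfrak g_\pi^*$. Then $\xi$ vanishes on $\ker\operatorname{ad}s$. It also vanishes on $[\mathfrak p,\mathfrak p]\supset[s,\mathfrak p]$, and therefore on all of $\mathfrak p$.

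Consequently $\xi=\iota_y\omega$ with $y\in\mathfrak p^\perp=\mathfrak n$. By Cartan's formula, $(s-y)\cdot\omega=0$. So $s-y$ is the required lift. ∎

**Lemma 4.3.** Let $\mathbf L$ be connected reductive and $\mathbf M$ unipotent, with Lie algebras $\mathfrak l$ and $\mathfrak m$. Let $(\pi_0,\mathbf T)$ be saturated in $\mathbf L\times\mathbf M$. Put $\mathfrak t=\operatorname{Lie}\mathbf T$ and $\mathbf Z=Z_{\mathbf L}(\mathbf T)$. Then the orbit closure $\overline{\mathbf Z\pi_0}$ meets $\wedge^2(\mathfrak t\oplus\mathfrak m)$.

*Proof.* Among the $\pi\in\overline{\mathbf Z\pi_0}$ with $(\pi,\mathbf T)$ saturated, choose one for which $\mathbf Q=\mathrm{pr}_{\mathbf L}(\mathbf T\mathbf A_\pi)$ has least dimension.

Suppose $R_u\mathbf Q\ne1$, and take $\mathbf P$ as in the Borel–Tits theorem. It is the parabolic of a cocharacter $\lambda$ of a maximal torus containing $\mathbf T$. So $\lambda$ has values in $\mathbf Z$. The morphism
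$$\phi(g)=\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$$
on $\mathbf P\times\mathbf M$ fixes $\mathbf T$ and kills $R_u\mathbf Q$. Now $\phi\pi\in\overline{\mathbf Z\pi_0}$, and $(\phi\pi,\mathbf T)$ is saturated by Lemma 4.2. Since $\mathbf A_{\phi\pi}\subset\phi\mathbf A_\pi$, this contradicts minimality.

Hence $\mathbf Q$ is reductive, and so is its normal subgroup $\mathrm{pr}_{\mathbf L}\mathbf A_\pi$. Thus $R_u\mathbf A_\pi\subset\mathbf M$. A Levi subgroup $\mathbf J$ of $\mathbf A_\pi$ lies in $\mathbf L$, so $\mathbf A_\pi=\mathbf J\times R_u\mathbf A_\pi$. The derived algebra of $\operatorname{Lie}\mathbf J$ is a semisimple ideal of $\mathfrak g_\pi$, hence zero by Lemma 4.1(b).

Therefore $\mathbf J$ is a central torus of $\mathbf A_\pi$ and fixes $\pi$. It is normalized by $\mathbf T$, so $\mathbf T\mathbf J$ is a torus. Saturation gives $\mathbf J\subset\mathbf T$, whence $\mathfrak g_\pi\subset\mathfrak t\oplus\mathfrak m$. ∎

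## 5. Construction of the twist

We return to $r$ and its carrier $(\mathfrak g,\omega)$. Using Ado's theorem, embed $\mathfrak g$ in $\mathfrak{gl}(V_0\oplus V_1)$, where $V_0$ is faithful and $V_1$ is a representation by nilpotent operators with kernel $[\mathfrak g,\mathfrak g]$.

Let $\mathbf A$ be the hull of $\mathfrak g$, and $\mathbf T$ a maximal torus of the stabilizer of $r$ in $\mathbf A$. Choose a Levi decomposition $\mathbf A=\mathbf L\ltimes\mathbf U$ with $\mathbf T\subset\mathbf L$. Denote the Lie algebras by $\mathfrak a,\mathfrak t,\mathfrak l,\mathfrak u$. Write $\mathfrak l=\mathfrak s\oplus\mathfrak z$, with $\mathfrak s$ semisimple and $\mathfrak z$ the centre. Since $[\mathfrak a,\mathfrak a]=[\mathfrak g,\mathfrak g]$, the algebra $\mathfrak g$ is an ideal of $\mathfrak a$ containing $\mathfrak s$.

Lemma 4.1(a) gives $\mathfrak t\cap\mathfrak s=0$. An element of $\mathfrak t\cap\mathfrak g$ is both semisimple and nilpotent on $V_1$, so it lies in $[\mathfrak g,\mathfrak g]\cap\mathfrak l=\mathfrak s$. Hence $\mathfrak t\cap\mathfrak g=0$.

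The subalgebra $\mathfrak g+\mathfrak l$ is the sum of $\mathfrak l$ and a subalgebra of $\mathfrak u$. It is therefore algebraic and equals $\mathfrak a$. So $\mathfrak a=\mathfrak g+\mathfrak z$. Adding a suitable subspace of $\mathfrak z$ to $\mathfrak t$, we get an abelian subalgebra $\mathfrak d$ with
$$\mathfrak a=\mathfrak g\rtimes\mathfrak d,\qquad\mathfrak t\subset\mathfrak d\subset\mathfrak l.$$
Let $P:U(\mathfrak a)\to U(\mathfrak g)$ be the projection along $U(\mathfrak a)\mathfrak d$.

We now remove the toral part of $\mathfrak g$, in the spirit of the nilshadow construction [AG]. Choose a linear projection $\tau:\mathfrak a\to\mathfrak t$ vanishing on $\mathfrak s+\mathfrak u\supset[\mathfrak a,\mathfrak a]$. Put
$$\sigma=1-\tau,\qquad\mathfrak h=\sigma(\mathfrak g)=\ker\tau\cap(\mathfrak g\rtimes\mathfrak t),\qquad r'=(\sigma\otimes\sigma)r.$$
Since $\omega$ is $\mathfrak t$-invariant, its extension to $\mathfrak g\rtimes\mathfrak t$ with kernel $\mathfrak t$ is a cocycle. It restricts to a $\mathbf T$-invariant symplectic form on the subalgebra $\mathfrak h$, with $r$-matrix $r'$. Let $F'$ be the twist of Proposition 3.1, and define
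$$F=(P\otimes P)F'.$$

**Lemma 5.1.** $F$ is a twist on $\mathfrak g$ with $F_1=r/2$.

*Proof.* We have $P\sigma x=x$ for $x\in\mathfrak g$, and $P$ preserves the counit. It remains to check the twist equation. Work in $U(\mathfrak g\rtimes\mathfrak t)^{\otimes3}$, modulo the left ideal $I$ generated by the three copies of $\mathfrak t$.

The element $(\Delta\otimes1)(F'-F)$ lies in the left ideal generated by $\Delta t\otimes1$ and $1\otimes1\otimes t$ for $t\in\mathfrak t$. These generators commute with $F'_{12}$ by Proposition 3.1(a). Thus
$$(\Delta\otimes1)(F')F'_{12}\equiv(\Delta\otimes1)(F)F'_{12}\equiv(\Delta\otimes1)(F)F_{12}\pmod I.$$
The other side of the equation is treated in the same way. Finally, $I\cap U(\mathfrak g)^{\otimes3}=0$. ∎

Put $\mathfrak u_1=\mathfrak u$ and $\mathfrak u_{j+1}=[\mathfrak a,\mathfrak u_j]$, and let $\mathfrak e$ be the stable term of this chain. Then $\mathfrak e\subset\mathfrak g$. Moreover $[\mathfrak g,\mathfrak e]=\mathfrak e$, because $\mathfrak g$, and hence its hull, acts trivially on $\mathfrak e/[\mathfrak g,\mathfrak e]$.

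Complete reducibility gives $[\mathfrak l,\mathfrak u]=[\mathfrak l,[\mathfrak l,\mathfrak u]]\subset\mathfrak e$. Hence $\mathbf A/\exp\mathfrak e=\mathbf L\times\mathbf M$, where $\mathbf M$ is unipotent with Lie algebra $\mathfrak m=\mathfrak u/\mathfrak e$. Also $\mathfrak m^j=\mathfrak u_j/\mathfrak e$.

A bar will denote images in $\mathfrak l\oplus\mathfrak m$. Let $r_{\mathfrak m}$ be the image of $r$ under the homomorphism $\mathfrak g\to\mathfrak m$.

**Lemma 5.2.** There is a cocharacter $\lambda$ of $\mathbf L$ such that $\bar r'-r_{\mathfrak m}$ has only positive $\lambda$-weights.

*Proof.* The pair $(\bar r,\mathbf T)$ is saturated by Lemma 4.2. Lemma 4.3 gives $\pi\in\overline{\mathbf Z\bar r}\cap\wedge^2(\mathfrak t\oplus\mathfrak m)$. Its $\wedge^2\mathfrak m$-component is $r_{\mathfrak m}$, since $\mathbf L$ acts trivially on $\mathfrak m$.

The map induced by $\sigma$ on $\mathfrak l\oplus\mathfrak m$ commutes with $\mathbf Z$, kills $\mathfrak t$ and fixes $\mathfrak m$. Applying it gives $r_{\mathfrak m}\in\overline{\mathbf Z\bar r'}$. Since $r_{\mathfrak m}$ is $\mathbf L$-fixed, the Hilbert–Mumford criterion applies to $\bar r'-r_{\mathfrak m}$. ∎

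## 6. Length and growth on the group

For $g\in G$ let
$$\ell(g)=\inf\Bigl\{\sum\|x_i\|:\ g=e^{x_1}\cdots e^{x_k},\ x_i\in\mathfrak g\Bigr\}.$$
This function is subadditive. The next lemma contains known distortion estimates [Gui, O, A], and the one after it is a form of Goodman's integration of entire vectors [Go]. We include proofs.

**Lemma 6.1.**

- (a) Let $\mathfrak n$ be a nilpotent subalgebra of the Lie algebra of a complex Lie group, with basis $(x_i)$, and let $y\in\mathfrak n^j$. There is a finite product identity $\exp(t^jy)=\prod_l\exp(c_lt\,x_{i_l})$, with constants $c_l$, valid for all $t\in\mathbb C$.
- (b) If $y\in\mathfrak g$ is a generalized eigenvector with nonzero eigenvalue of some $\operatorname{ad}h$, $h\in\mathfrak g$, then $\ell(e^{zy})\le C\log(2+|z|)$.
- (c) The bound in (b) also holds for each $y\in\mathfrak e$.

*Proof.* (a) The nilpotent Lie algebra $\bigoplus_{k\ge1}t^k\mathfrak n^k\subset\mathfrak n[t]$ is generated by the $tx_i$. Its simply connected group is therefore generated by the subgroups $\exp(\mathbb Ctx_i)$. Write $\exp(t^jy)$ as a product of elements of these subgroups and evaluate at $t$.

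(b) Rescale $h$ so that the eigenvalue is $-2$. Then $\|e^{t\operatorname{ad}h}y\|\le Ce^{-t}$ for $t\ge0$. Use
$$e^{zy}=e^{-th}\exp(ze^{t\operatorname{ad}h}y)\,e^{th}$$
with $t=\log(2+|z|)$.

(c) The elements of $\mathfrak e$ satisfying the hypothesis of (b) form an $\operatorname{Ad}G$-invariant set, so they span an ideal $\mathfrak e'$. Every $\operatorname{ad}h$ is nilpotent on $\mathfrak e/\mathfrak e'$. Engel's theorem and $[\mathfrak g,\mathfrak e]=\mathfrak e$ force $\mathfrak e'=\mathfrak e$. Now apply (a) with $j=1$ to a basis of $\mathfrak e$ consisting of such elements. ∎

**Lemma 6.2.** Let $R>0$, and let $\psi$ be a linear functional on $U(\mathfrak g)$ with $|\psi|\le\|\cdot\|_{R,\varepsilon}$. Then $\psi=\langle\cdot,f\rangle$ for some $f\in\mathcal O(G)$ satisfying
$$|f(g)|\le2\exp\bigl(R\,(2\varepsilon\ell(g))^{1/R}\bigr).$$

*Proof.* Let $\mathcal F$ be the space of functionals $\chi$ such that, for every $\eta>0$, we have $|\chi(x_1\cdots x_k)|\le C_\eta\eta^kk!$ on unit vectors. It contains $\psi$. Define
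$$(\operatorname{Exp}(x)\chi)(u)=\sum_k\chi(ux^k)/k!.$$
The inequality $(k+l)!\le2^{k+l}k!\,l!$ shows that this series converges and that $\operatorname{Exp}(x)$ preserves $\mathcal F$.

For small $x,y$ we have $\operatorname{Exp}(x)\operatorname{Exp}(y)=\operatorname{Exp}(\mathrm{BCH}(x,y))$. Indeed, when evaluated at $\chi$ and $u$, both sides are holomorphic with the same Taylor series. As $G$ is simply connected, $\operatorname{Exp}$ extends to a representation of $G$ on $\mathcal F$.

The function $f(g)=(g\psi)(1)$ is holomorphic and represents $\psi$. Expanding $g=\prod e^{x_i}$ and taking the infimum over factorizations gives $|f(g)|\le\sum_k(\varepsilon\ell(g))^k/k!^R$. Finally, $(2t)^k/k!^R\le\exp(R(2t)^{1/R})$ for $t\ge0$. ∎

## 7. Proof of Theorem A

Fix an integer $2\le m\le\nu$. The twist $F$ of §5 does not depend on $m$.

**Step 1: a filtration.** Let $\mathfrak a=\bigoplus_{|k|\le k_0}\mathfrak a(k)$ be the grading by the cocharacter $\lambda$ of Lemma 5.2. Choose $N\ge m(2k_0+1)$ with $\mathfrak u_N=\mathfrak e$. Define ideals of $\mathfrak a$ by
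$$\mathfrak v_0=\mathfrak a,\qquad\mathfrak v_j=\mathfrak u_j\quad(1\le j\le N),\qquad\mathfrak v_j=\sum_{a=1}^{j-1}[\mathfrak v_a,\mathfrak v_{j-a}]\quad(j>N).$$
We have $[\mathfrak u_a,\mathfrak u_b]\subset\mathfrak u_{a+b}$, and hence $[\mathfrak v_a,\mathfrak v_b]\subset\mathfrak v_{a+b}$. Induction shows that the $\mathfrak v_j$ decrease and that $\mathfrak v_j\subset\mathfrak u^{\lceil j/N\rceil}$ for $j\ge1$. Since $\mathfrak u$ is nilpotent, they eventually vanish. So
$$\mathfrak a_{\ge w}=\sum_{j+mk\ge w}\mathfrak v_j\cap\mathfrak a(k)$$
is a filtration in the sense of §3.

Let $\mathfrak c$ be the centralizer of $\mathfrak l$ in $\mathfrak u$. It maps onto $\mathfrak m$, so $\mathfrak c^j$ maps onto $\mathfrak m^j$. Choose an ordered basis $Y_1,\dots,Y_d$ of $\mathfrak a$ consisting, in this order, of:

1. a homogeneous basis of $\mathfrak e$ adapted to the $\mathfrak v_j$;
2. a homogeneous basis of $\mathfrak s$;
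3. for each $j$, elements of $\mathfrak c^j$ lifting a basis of $\mathfrak m^j/\mathfrak m^{j+1}$;
4. a basis of $\mathfrak z$.

This basis is adapted to the filtration. The weights $w_i$ of the four types are, respectively: at least $N-mk_0$; equal to $m$ times the $\lambda$-weight; equal to $j$; and equal to $0$.

We claim that $r'$ has weight $\ge m$. Expand it in this basis. Terms with a factor in $\mathfrak e$ have weight $\ge N-2mk_0\ge m$. The other terms are those of $\bar r'=(\bar r'-r_{\mathfrak m})+r_{\mathfrak m}$. Terms of the first summand have $\lambda$-weight $\ge1$ by Lemma 5.2, hence weight $\ge m$. The second summand lies in $\sum_{i+j\ge m}\mathfrak m^i\otimes\mathfrak m^j$, because $m\le\nu$. This proves the claim.

**Step 2: expansion of $F_n'$.** Apply Proposition 3.1(c) to the induced filtration on $\mathfrak h$. Reordering a word into PBW form does not lower its weight. So in $U(\mathfrak a)^{\otimes2}$,
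$$F_n'=\sum c_{n,\alpha\beta}\frac{Y^\alpha}{\alpha!}\otimes\frac{Y^\beta}{\beta!},\qquad|\alpha|+|\beta|\le2n,\quad w\cdot(\alpha+\beta)\ge mn.\tag{7.1}$$
Let $A$ be the simply connected group of $\mathfrak a$. The map $\gamma(z)=e^{z_1Y_1}\cdots e^{z_dY_d}$ gives local coordinates on $A$, and $c_{n,\alpha\beta}=\langle F_n',z^\alpha\otimes z^\beta\rangle$. Apply Proposition 3.1(b) on a neighbourhood where all $|z_i|\le1$. There are only polynomially many terms in (7.1), so
$$\sum_{\alpha,\beta}|c_{n,\alpha\beta}|\le C^nn!.\tag{7.2}$$

**Step 3: a length estimate.** We have $A=G\rtimes\exp\mathfrak d$. Define $\kappa:A\to G$ by $\kappa(ge^x)=g$ for $g\in G$ and $x\in\mathfrak d$. Then $\langle u,f\circ\kappa\rangle=\langle Pu,f\rangle$ for $f\in\mathcal O(G)$. We claim that
$$\ell(\kappa\gamma(z))\le C\Lambda\qquad\text{whenever }\Lambda\ge1\text{ and }|z_i|\le\Lambda^{w_i}\text{ for all }i.\tag{7.3}$$

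Write $\gamma(z)=gb$, where $g\in G$ is the product of the factors of types 1 and 2. Then $\kappa\gamma(z)=g\,\kappa(b)$.

Factors of type 1 have length $O(\log(2+\Lambda))$ by Lemma 6.1(c). A basis vector of type 2 with $w_i>0$ is an eigenvector, with nonzero eigenvalue, of the $\mathfrak s$-component of $d\lambda(1)$. So Lemma 6.1(b) gives the same bound for it. If $w_i\le0$, then $|z_i|\le1$. Hence $\ell(g)\le C\Lambda$.

By Lemma 6.1(a), $b$ is a product of exponentials of elements of $\mathfrak c+\mathfrak z$ of total norm $O(\Lambda)$. These elements centralize $\mathfrak d\subset\mathfrak l$. On the centralizer of $\exp\mathfrak d$, the map $\kappa$ is a Lie group homomorphism. Hence $\ell(\kappa(b))\le C\Lambda$, which proves (7.3).

**Step 4: Cauchy's estimate.** Let $|\psi|\le\|\cdot\|_{R,\varepsilon}$, and take $f$ from Lemma 6.2. Then $\psi(PY^\alpha/\alpha!)$ is the coefficient of $z^\alpha$ in the entire function $f\circ\kappa\circ\gamma$. Cauchy's estimate on the polydisc in (7.3), followed by the Hahn–Banach theorem, gives
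$$\|PY^\alpha/\alpha!\|_{R,\varepsilon}\le2\Lambda^{-w\cdot\alpha}\exp\bigl(C(\varepsilon\Lambda)^{1/R}\bigr).$$
Here $C$ is independent of $\alpha$, $\varepsilon$ and $\Lambda$. With (7.1) and (7.2) we obtain
$$\|F_n\|_{R,\varepsilon}\le4C^nn!\,\Lambda^{-mn}\exp\bigl(2C(\varepsilon\Lambda)^{1/R}\bigr).$$
Take $\Lambda=n^R\varepsilon_0/\varepsilon\ge1$. The exponential factor is then at most $C^n$, and $\Lambda^{-mn}\le(\varepsilon/\varepsilon_0)^{mn}n!^{-mR}$. This proves Theorem A. ∎

## 8. Proof of Theorem C

Let $F$ now be any twist on $\mathfrak g$ quantizing $r$, and let $0\le R<1/\nu$.

**Step 1: an exact commutation relation.** The element $\mathcal R=F_{21}^{-1}F=1+\hbar r+\cdots$ is a triangular structure for the twisted coproduct $F^{-1}\Delta F$ [ES]. In particular,
$$(\Delta\otimes1)\mathcal R=F_{12}\mathcal R_{13}\mathcal R_{23}F_{12}^{-1},\qquad(1\otimes\Delta)\mathcal R=F_{23}\mathcal R_{13}\mathcal R_{12}F_{23}^{-1}.\tag{8.1}$$
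Choose $i,j$ with $i+j$ minimal such that the image $\bar{\mathcal R}$ of $\mathcal R$ in $(U(\mathfrak p)\otimes U(\mathfrak q))[[\hbar]]$ is not $1$, where $\mathfrak p=\mathfrak g/\mathfrak g^{i+1}$ and $\mathfrak q=\mathfrak g/\mathfrak g^{j+1}$. Then $i,j\ge1$ and $i+j\le\nu$. The ideals $\mathfrak p^i$ and $\mathfrak q^j$ are central.

Project the first identity in (8.1) to $U(\mathfrak p)\otimes U(\mathfrak p/\mathfrak p^i)\otimes U(\mathfrak q)$. By minimality, $\mathcal R_{23}$ becomes $1$. We get
$$(\Delta'\otimes1)\bar{\mathcal R}=F_{12}\bar{\mathcal R}_{13}F_{12}^{-1},$$
where $\Delta'$ is $\Delta$ followed by projection of the second factor. By PBW, $\Delta'u=u\otimes1$ holds exactly for $u\in U(\mathfrak p^i)$.

Suppose the coefficients of $\bar{\mathcal R}$ below order $n$ lie in $U(\mathfrak p^i)\otimes U(\mathfrak q)$. Placed in positions 1 and 3, they commute with $F_{12}$. So $(\Delta'\otimes1)\bar{\mathcal R}_n=(\bar{\mathcal R}_n)_{13}$, and the $n$-th coefficient lies there too.

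By induction and the symmetric argument, all coefficients of $\bar{\mathcal R}$ lie in $U(\mathfrak p^i)\otimes U(\mathfrak q^j)$. The conjugations in (8.1) now disappear, so $\log\bar{\mathcal R}$ is primitive in each factor:
$$0\ne\log\bar{\mathcal R}\in\hbar\,(\mathfrak p^i\otimes\mathfrak q^j)[[\hbar]].$$

Choose $\alpha\in\mathfrak p^*$ and $\beta\in\mathfrak q^*$ with $c(\hbar)=(\alpha\otimes\beta)(\log\bar{\mathcal R})\ne0$. Let $a,b\in\mathcal O(G)$ be the pullbacks of $\alpha\circ\log$ and $\beta\circ\log$ from the simply connected nilpotent groups of $\mathfrak p$ and $\mathfrak q$. A central element $y\in\mathfrak p^i$ acts on $e^{sa}$ by the scalar $s\alpha(y)$, and similarly for $e^{tb}$. Put
$$\Phi=\langle F,e^{sa}\otimes e^{tb}\rangle,\qquad\Phi'=\langle F,e^{tb}\otimes e^{sa}\rangle.$$
The relation $F=F_{21}\mathcal R$ gives the formal identity
$$\Phi=e^{c(\hbar)st}\,\Phi'.\tag{8.2}$$
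Both $\Phi$ and $\Phi'$ equal $1$ at $s=t=0$.

**Step 2: growth of the test functions.** By BCH, $a(ge^{t_1x_1}\cdots e^{t_kx_k})$ is a polynomial of degree at most $i$ in $t_1,\dots,t_k$. So every product of $i+1$ left-invariant vector fields kills $a$.

Expand $x_1\cdots x_ke^{sa}$ as a sum over set partitions of $\{1,\dots,k\}$. Only blocks of size at most $i$ contribute. If $q$ is the supremum over a compact set, then for all $\zeta\ge1$,
$$q_k(e^{sa})\le k!\,[z^k]\exp\Bigl(C|s|\sum_{l=0}^i\frac{z^l}{l!}\Bigr)\le k!\,\zeta^{-k}\exp(eC|s|\zeta^i).$$
Given $\rho\ge1$, take $\zeta=e^2\rho(k+1)^R$. Since $iR<1$, Young's inequality gives
$$p_{\rho,q}(e^{sa})\le\sum_k\exp\bigl(-2k+C|s|(k+1)^{iR}\bigr)\le C\exp\bigl(C|s|^{1/(1-iR)}\bigr).\tag{8.3}$$
The same estimate holds for $e^{tb}$ with $j$ in place of $i$. In particular, these functions lie in the Fréchet space $\mathcal E=\mathcal E_R(\mathcal O(G))$.

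**Step 3: the contradiction.** Suppose $\sum\hbar^n\langle F_n,f\otimes h\rangle$ has positive radius of convergence for all $f,h\in\mathcal E$. The closed sets
$$\{(f,h):\ |\langle F_n,f\otimes h\rangle|\le M^{n+1}\text{ for all }n\},\qquad M\in\mathbb N,$$
then cover $\mathcal E\times\mathcal E$. By Baire's theorem, one of them has an interior point. Bilinearity gives $C,M,\rho,q$ with
$$|\langle F_n,f\otimes h\rangle|\le CM^np_{\rho,q}(f)\,p_{\rho,q}(h).$$
By (8.3), $\Phi$ and $\Phi'$ converge to holomorphic functions on $\{|\hbar|<1/M\}\times\mathbb C^2$. The series $c(\hbar)$ converges on this disc too, since it is the coefficient of $st$ in $\Phi-\Phi'$. So (8.2) holds as an identity of functions.

Fix $\hbar$ in the disc with $c=c(\hbar)\ne0$. For $\Lambda\ge1$, consider the torus
$$|s|=\Lambda^{1-iR},\qquad|t|=\Lambda^{1-jR}.$$
On it, $\log|\Phi|$ and $\log|\Phi'|$ are at most $C\Lambda$, by (8.3). Their means are nonnegative, because they are plurisubharmonic and vanish at the origin. So the means of their absolute values are at most $2C\Lambda$.

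By (8.2), their difference is $\operatorname{Re}(cst)$. Taking the mean of its absolute value gives
$$\frac2\pi|c|\,\Lambda^{2-(i+j)R}\le4C\Lambda.$$
This fails for large $\Lambda$, because $(i+j)R\le\nu R<1$. ∎
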